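\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathcal{Q}}
\def\Sg{\mathcal{S}}
\def\E{\mathcal{E}}
\def\Hh{\mathcal{H}}
\def\f{\mathbf{f}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Optimal resolution in Calder\'on's problem]{The Optimal Resolution in Calder\'on's Problem\\ with Finitely Many Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately $N$ boundary measurements identify a smooth coefficient in Calder\'on's problem when no finite dimensional prior is available. For potentials or conductivities in a ball of $H^s$, known near the boundary, in dimension $d\ge3$, the best worst-case error over all choices of $N$ inputs is $N^{-s/(d-1)}$, up to a logarithmic factor. The lower bound holds for noiseless responses on the whole boundary, and also for random inputs. It is a nonlinear effect: the faster rate $N^{-s}$, predicted by counting variables, is achieved in the linearized problem and by inputs that depend on the unknown. The main tool is an exact realization theorem, by which small perturbations of finitely many responses are constrained only by symmetry. It also shows that the exponent $2d-1$ in the known upper bound for the metric entropy of the Dirichlet-to-Neumann maps is sharp.
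\end{abstract}

\maketitle

\section{Introduction and main results}
Let $\Omega\subseteq\R^d$, $d\ge3$, be a bounded Lipschitz domain, and let $q\in L^\infty(\Omega)$ be a real potential for which the problem
\[
(-\Delta+q)u=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega,
\]
has a unique solution $u^q_f\in H^1(\Omega)$ for every $f\in H^{1/2}(\partial\Omega)$. The Dirichlet-to-Neumann (DN) map is given by $\Lambda_qf=\partial_\nu u^q_f\in H^{-1/2}(\partial\Omega)$. One \emph{measurement} consists in applying a real input $f$ and recording the whole response $\Lambda_qf$.

\subsection{The optimal rate}
The full map $\Lambda_q$ determines $q$ \cite{SU}. Alberti and Santacesaria \cite{AS1} proved that finitely many measurements are enough when $q$ lies in a known finite dimensional space. A physical coefficient rarely lies exactly in such a space. We therefore assume smoothness only, and ask how much $N$ well chosen measurements reveal.

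Fix a nonempty open set $D\Subset\Omega$, numbers $s>d/2$ and $R>0$, and a number $\kappa>0$ smaller than the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Let $\Q$ be the set of real $q\in H^s(\R^d)$, supported in $\overline D$, such that $\|q\|_{H^s}\le R$ and $-\Delta+q$ has no Dirichlet eigenvalue in $(-\kappa,\kappa)$. The uncertainty on $q\in\Q$ left by the inputs $\f=(f_1,\dots,f_N)\in H^{1/2}(\partial\Omega)^N$ is
\[
\E(q,\f)=\sup\bigl\{\|q-q'\|_{L^2(\Omega)}:\ q'\in\Q,\ \Lambda_{q'}f_l=\Lambda_qf_l\text{ for }l=1,\dots,N\bigr\}.
\]
Up to a factor $2$, the number $\sup_q\E(q,\f)$ is the worst-case error of the best reconstruction method based on these inputs. Our main result gives its optimal size.

\begin{theorem}\label{theo:main}
There are $c,C>0$, depending only on $\Omega$, $D$, $s$, $R$ and $\kappa$, such that for every $N\ge2$
\[
c\,\frac{N^{-\frac s{d-1}}}{(\log N)^{2s}}\le\inf_{\f}\ \sup_{q\in\Q}\ \E(q,\f)\le C\,N^{-\frac s{d-1}}.
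\]
\end{theorem}

\begin{remark}
In other words, features of size $1/K$ require $K^{d-1}$ measurements, up to logarithms. This contradicts the usual count of variables. At that resolution the unknown has $K^d$ degrees of freedom and each response has $K^{d-1}$, so one would expect about $K$ measurements to be enough in every dimension.
\end{remark}

\begin{remark}
In the lower bound the inputs are arbitrary, the two potentials are $C^\infty$, and their responses coincide exactly. Drawing the inputs at random does not help, see Section~\ref{sec:random}.
\end{remark}

The same law governs Calder\'on's inverse conductivity problem \cite{Calderon}, where the equation is $\Div(\sigma\nabla u)=0$ and $\Lambda_\sigma f=\sigma\partial_\nu u$. For $\lambda>1$, let $\Sg$ be the set of conductivities such that $\lambda^{-1}\le\sigma\le\lambda$, $\sigma=1$ outside $\overline D$ and $\|\sigma-1\|_{H^s}\le R$. Define $\E(\sigma,\f)$ as above, with $\Sg$ in place of $\Q$.

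\begin{corollary}\label{cor:cond}
Take $s>d/2+4$. There are $c,C>0$, depending only on $\Omega$, $D$, $s$, $R$ and $\lambda$, such that for every $N\ge2$
\[
c\,\frac{N^{-\frac s{d-1}}}{(\log N)^{2s}}\le\inf_{\f}\ \sup_{\sigma\in\Sg}\ \E(\sigma,\f)\le C\,N^{-\frac s{d-1}}.
\]
\end{corollary}

The theory for finite dimensional priors is by now well developed. The inputs of \cite{AS1} depend on the unknown, and this dependence was removed in \cite{Harrach19,AS2,AS3}. The number of scalar data was reduced to twice the dimension plus one in \cite{APSS}, and a single random input was shown to suffice in \cite{ASS,Harrach26}. Theorem~\ref{theo:main} shows that no such saving is possible under a smoothness prior.

The upper bound follows the classical route to logarithmic stability \cite{Alessandrini,Novikov}, with inputs in the spirit of the optimal patterns of \cite{Isaacson}. Our contribution is the lower bound. Mandache's examples \cite{Mandache} give exponentially close data, and so they limit the resolution in terms of the noise level and not of $N$. Exactly invisible perturbations were constructed in \cite{CHS} for point electrodes, where only finitely many scalar equations have to be solved. Here every input imposes infinitely many. We know of no earlier quantitative lower bound for exact data and arbitrary inputs.

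\subsection{Dependent inputs and the range of the finite data}
The count of variables does give an attainable rate if, as in \cite{AS1}, the inputs may depend on the potential.

\begin{theorem}\label{theo:dep}
There is $C>0$ such that for every $N\ge2$
\[
\sup_{q\in\Q}\ \inf_{\f}\ \E(q,\f)\le C\,N^{-s}.
\]
\end{theorem}

The same proof gives the rate $N^{-s}$, with fixed inputs, for the problem linearized at $q=0$. It was asked in \cite{AS1} whether the inputs can be made independent of $q$, possibly by increasing their number. For smoothness classes, Theorems~\ref{theo:main} and \ref{theo:dep} show that the number must grow from $N$ to at least $N^{d-1}$, up to logarithms.

The reason is that finitely many nonlinear measurements are not overdetermined at all. Let $\Hh_K\subseteq H^{1/2}(\partial\Omega)$ be the space of traces of harmonic polynomials of degree at most $K$. The symmetric bilinear forms on $\Hh_K$ make up a space whose dimension is of order $K^{2d-2}$. The linearized data $\int q\,u^0_fu^0_g\,dx$ fill only a subspace of dimension $O(K^d)$. The nonlinear data fill a whole ball.

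\begin{theorem}\label{theo:range}
There is $C>0$ with the following property. For every $K\ge C$ and every real symmetric bilinear form $\beta$ on $\Hh_K$ of norm at most $K^{-CK}$, there is $q\in\Q\cap C^\infty_c(D)$ such that
\[
\langle(\Lambda_q-\Lambda_0)f,g\rangle=\beta(f,g),\qquad f,g\in\Hh_K.
\]
\end{theorem}

\begin{corollary}\label{cor:entropy}
Take $s>d/2+4$, and let $\mathcal N_\varepsilon$ be the least number of balls of radius $\varepsilon$, in the operator norm, that cover $\{\Lambda_\sigma:\sigma\in\Sg\}$. For small $\varepsilon$,
\[
\log\mathcal N_\varepsilon\ge c\,\frac{(\log(1/\varepsilon))^{2d-1}}{(\log\log(1/\varepsilon))^{2d-2}}.
\]
\end{corollary}

The upper bound $C(\log(1/\varepsilon))^{2d-1}$ goes back to \cite{Mandache}. For Lipschitz domains it is due to Sarieddine and Jimenez \cite{SJ}, whose lower bound has exponent $d+1$. Thus the correct exponent is $2d-1$. A related flexibility was known for limits of conductivities with unbounded contrast \cite{CS}, whereas our coefficients are smooth and nearly constant.\smallskip

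The lower bound of Theorem~\ref{theo:main} is proved with three concentric structures. In the centre we place a radial potential that is transparent to harmonic polynomials of high degree, similar to the coatings of \cite{AKLL}. On the outside we place a weak random scatterer, after which the $N$ solutions, whatever the inputs, behave like polynomials of degree about $N^{1/(d-1)}$. The central potential is then almost invisible. In between, we cancel the remaining signal exactly, by infinitely many shells of tiny devices. Each device is almost transparent too, but it deforms the solutions in its interior and so destroys the linear relations between their products. The idea of first moving to a point where the linearization is onto goes back to Nash \cite{Nash}.

\subsection{Open questions and comments}
\begin{itemize}
\item The two bounds in Theorem~\ref{theo:main} differ by a power of $\log N$. We do not know whether it can be removed.
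\item Our inputs are chosen before the experiment. Adaptive strategies, in which $f_l$ depends on the previous responses, lie between Theorems~\ref{theo:main} and \ref{theo:dep}. Their optimal rate is not determined here.
\item We have not proved that the exponent in Theorem~\ref{theo:dep} is optimal.
\item The lower bound applies a fortiori to partial data, and to coefficients that are unknown up to the boundary. The upper bound uses that the coefficient is known near $\partial\Omega$.
\end{itemize}

\subsection{Structure of the paper}
In Section~\ref{sec:proofs} we prove the lower bounds and Theorem~\ref{theo:range}. The upper bounds, including Theorem~\ref{theo:dep}, are proved in Section~\ref{sec:rec}. Section~\ref{sec:examples} examines three natural families of inputs.

\section{Proofs}\label{sec:proofs}
We write $B_r=B(0,r)$ and $\|\cdot\|_U$ for the norm of $L^2(U)$. After a translation and a dilation we may assume that $\overline B_{10}\subseteq D$. The letters $c$ and $C$ denote positive constants depending only on $\Omega$, $D$, $s$, $R$ and $\kappa$. All functions in this section are real.

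We use two standard facts on harmonic functions. The first is the estimate
\begin{equation}\label{eq:cauchy}
|\partial^\alpha u(x)|\le\bigl(C(1+|\alpha|)/r\bigr)^{|\alpha|+d/2}\|u\|_{B(x,r)}.
\end{equation}
The second is the propagation of smallness (see \cite{ARRV}): if $U$ is open and connected, $B\subseteq U$ is a ball and $E\subseteq U$ is compact, there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:small}
\sup_E|u|\le C\|u\|_B^{\theta}\,\|u\|_U^{1-\theta}
\end{equation}
for every $u$ harmonic in $U$.

Fix $c_0>0$ so small that $-\Delta+q\ge\kappa$ whenever $\|q\|_\infty\le c_0$. Let $q$ and $q'$ satisfy this bound, let $\hat u-u^q_f\in C_c^\infty(\Omega)$, and put $F=(-\Delta+q')\hat u$. Then
\begin{equation}\label{eq:green}
\langle(\Lambda_{q'}-\Lambda_q)f,g\rangle=\int_\Omega F\,u^{q'}_g\,dx,\qquad\|u^{q'}_f-\hat u\|_\Omega\le\kappa^{-1}\|F\|_\Omega.
\end{equation}
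Indeed, for $\hat u=u_f^q$ the first formula is Alessandrini's identity \cite{Alessandrini}, and a compactly supported change of $\hat u$ does not affect the integral. In particular, if $q'-q$ is supported in $\overline B_r$ and $c_0$ is small enough, then
\begin{equation}\label{eq:pert}
\|u^{q'}_f-u^q_f\|_\Omega\le\kappa^{-1}\|q'-q\|_\infty\|u^q_f\|_{B_r}\le\tfrac12\|u^q_f\|_{B_r}.
\end{equation}

\subsection{Transparent potentials}
We say that $p\in C_c^\infty(B_r)$ is \emph{transparent to order $L$} if, for every harmonic polynomial $P$ of degree at most $L$, the equation $(-\Delta+p)\widetilde P=0$ has a smooth solution in $\R^d$ with $\widetilde P=P$ outside $B_r$. The first lemma provides the potential that will be hidden.

\begin{lemma}\label{lem:hidden}
For every large integer $L$ there is $p_*\in C_c^\infty(B_1)$, transparent to order $L$, such that
\[
\|p_*\|_{H^s}\le R/2,\qquad\|p_*\|_\infty\le CL^{\frac12-s},\qquad\|p_*\|_{B_1}\ge cL^{-s}.
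\]
\end{lemma}

\begin{proof}
We use the Darboux factorization. For $w\in C_c^\infty((-1,0))$ put
\[
p_*(x)=|x|^{-2}(w'+w^2)(\log|x|).
\]
Let $Y$ be a spherical harmonic of degree $l$ and let $\nu=l+(d-2)/2$. In polar coordinates, $r^{(2-d)/2}y(\log r)Y$ solves the Schr\"odinger equation if $y''=(\nu^2+w'+w^2)y$. This holds for $y=y_++y_-$, where
\[
y_+'=\nu y_++wy_-,\qquad y_-'=-\nu y_-+wy_+,\qquad(y_+,y_-)(t)=(e^{\nu t},0)\text{ for }t\le-1.
\]
The corresponding solution equals $r^lY$ near the origin. If $b_l(w):=y_-(0)$ vanishes, it is a nonzero multiple of $r^lY$ outside $B_1$. The system shows that $b_l(-w)=-b_l(w)$.

Fix a nonzero $\psi\in C_c^\infty((0,1))$. Let $W$ be the span of $L+2$ translates of $\psi(2L\,\cdot)$ with disjoint supports in $(-1,0)$. By the Borsuk--Ulam theorem, every sphere of $W$ centred at $0$ contains a common zero of $b_0,\dots,b_L$. Take such a zero with $\|w\|_{L^2}=c_1L^{-s-1}$. By scaling and interpolation,
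\[
\|w\|_{H^{s+1}}\le Cc_1,\qquad\|w'\|_{L^2}\ge cc_1L^{-s},\qquad L\|w\|_\infty+\|w'\|_\infty\le Cc_1L^{\frac12-s}.
\]
Since $H^s(\R)$ is an algebra and $\|w^2\|_{L^2}=o(L^{-s})$, the lemma follows for a small fixed $c_1$.
\end{proof}

The second lemma describes the basic device. A transparent potential $p$ deforms the solutions, and a probe $w$ then reads a prescribed derivative from their product.

\begin{lemma}\label{lem:device}
There is $C>0$ such that, for $L\ge2$, $|\alpha|\le L$ and $0<t\le L^{-2CL}$, there are $p,w\in C_c^\infty(B_4)$ with the following properties. The potential $p$ is transparent to order $L$, and
\begin{equation}\label{eq:device}
\int w\,\widetilde P\widetilde Q\,dx=(Q\,\partial^\alpha P+P\,\partial^\alpha Q)(0),\qquad\sup_{B_4}|\widetilde P|\le2\sup_{B_4}|P|,
\end{equation}
for all harmonic polynomials $P,Q$ of degree at most $L$. Moreover, for every $k\ge0$,
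\[
\|p\|_{C^k}\le C_kL^{CL+k}\,t,\qquad\|w\|_{C^k}\le C_kL^{CL+k}\,t^{-1}.
\]
\end{lemma}

\begin{proof}
Put $m=|\alpha|$. For $i=1,2,3$ fix a nonzero $\psi_i\ge0$ in $C_c^\infty((i,i+1))$. The coefficients of a polynomial of degree $O(L)$ are at most $C^L$ times its $L^2$ norm on a fixed interval. Hence the Gram matrix, in $L^2(\psi_ir^{d-1}dr)$, of distinct integer powers $r^n$ with $|n|=O(L)$ has an inverse of norm at most $C^L$.

We look for a radial potential $p=\sum_{n=0}^L(x_n\psi_1(r)+y_n\psi_3(r))r^{2n}$. If $Y$ is a spherical harmonic of degree $l$, the solution that equals $r^lY$ near the origin is $\phi_lY$, where $\phi_l=a_l(r)r^l+b_l(r)r^{2-d-l}$ and
\[
a_l'=\frac{r^{1-l}p\,\phi_l}{2l+d-2},\qquad b_l'=-\frac{r^{l+d-1}p\,\phi_l}{2l+d-2},\qquad a_l(1)=1,\quad b_l(1)=0.
\]
The map $(x,y)\mapsto(b_l(2),b_l(4)-b_l(2))_{l=0}^L$ vanishes at $0$. Its differential there is block diagonal, and its two blocks are Gram matrices as above, up to the factors $-(2l+d-2)^{-1}$. By Gronwall's inequality, its second derivatives are at most $C^L$ on a ball of radius $C^{-L}$. The inverse function theorem therefore gives $(x,y)$, of norm at most $C^Lt$, such that
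\[
b_l(2)=t\,\delta_{lm},\qquad b_l(4)=0,\qquad|a_l-1|\le\tfrac14,\qquad l=0,\dots,L.
\]
Dividing $\phi_l$ by $a_l(4)$, we see that $p$ is transparent to order $L$. Since $p$ is small, the bound on $\widetilde P$ follows from the maximum principle.

Let $P=\sum_lP_l$ be the expansion into homogeneous terms. For $2<r<3$ and $|\omega|=1$ we have
\[
\widetilde P(r\omega)=\sum_{l=0}^Lk_l\,r^lP_l(\omega)+t'r^{2-d-m}P_m(\omega),
\]
with constants $k_l$ and $t'/t$ in $[\frac12,2]$. Thus $\widetilde P\widetilde Q$ is a Laurent polynomial in $r$, with exponents between $2(2-d-m)$ and $2L$. Since $2-d-m<0$, the coefficient of $r^{2-d-m}$ is exactly
\[
t'k_0\bigl(Q(0)P_m(\omega)+P(0)Q_m(\omega)\bigr).
\]
By the bound on the Gram matrices, there is a Laurent polynomial $\eta$, with coefficients at most $C^L$, such that integration against $\eta\psi_2r^{d-1}dr$ extracts this coefficient. Let $Y_\alpha$ be the spherical harmonic of degree $m$ such that $\int Y_\alpha P_m\,d\omega=\partial^\alpha P_m$ for all $P_m$. By \eqref{eq:cauchy}, its norm is at most $L^{CL}$. The function $w(r\omega)=(t'k_0)^{-1}\eta(r)\psi_2(r)Y_\alpha(\omega)$ has the required properties.
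\end{proof}

\subsection{Exact realization of the responses}
The next result is the core of the paper. If the solutions with inputs in a space $V$ are separated by their jets, then their entire responses can be changed in any small and symmetric way that is localized in the interior.

\begin{proposition}\label{prop:exact}
There is $b>0$ such that the following holds for every large integer $J$. Let $\|q_0\|_\infty\le c_0/2$, with $q_0=0$ in $B_5\setminus B_1$, and put $|f|_r=\|u^{q_0}_f\|_{B_r}$. Let $V\subseteq H^{1/2}(\partial\Omega)$ be a finite dimensional subspace such that
\begin{equation}\label{eq:jets}
\max_{|\alpha|\le J}|\partial^\alpha u_f^{q_0}(x)|\ge J^{-J}|f|_5,\qquad f\in V,\quad2\le|x|\le3.
\end{equation}
Let $\beta$ be a bilinear form on $V\times H^{1/2}(\partial\Omega)$, symmetric on $V\times V$, such that
\begin{equation}\label{eq:beta}
|\beta(f,g)|\le J^{-bJ}|f|_5\,|g|_2.
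\end{equation}
Then there is $p\in C_c^\infty(B_4\setminus\overline B_2)$, with $\|p\|_{C^k}\le C_ke^{-J}$ for every $k$, such that
\[
\langle(\Lambda_{q_0+p}-\Lambda_{q_0})f,g\rangle=\beta(f,g),\qquad f\in V,\quad g\in H^{1/2}(\partial\Omega).
\]
\end{proposition}

\begin{proof}
For $j\ge J$ put $r_j=3-1/j$ and $\ell_j=j^{-a}$, where $a$ is a large constant, and take $b=20a$. Let $S_j$ be the sphere of radius $(r_j+r_{j+1})/2$. We construct inductively
\begin{equation}\label{eq:pj}
p_j\in C_c^\infty(B_{r_{j+1}}\setminus\overline B_{r_j}),\qquad\|p_j\|_{C^k}\le C_k\,\ell_j^{\,j/2-3k},
\end{equation}
so that the potentials $q^{(j)}=q_0+\sum_{J\le i<j}p_i$ and the remainders
\[
\beta_j(f,g)=\beta(f,g)-\langle(\Lambda_{q^{(j)}}-\Lambda_{q_0})f,g\rangle
\]
satisfy, for all $f\in V$ and $g\in H^{1/2}(\partial\Omega)$,
\begin{gather}
|\beta_j(f,g)|\le\ell_j^{\,20j}\,|f|_5\,|g|_{r_j},\label{eq:ind1}\\
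\max_{|\alpha|\le j}|\partial^\alpha u_f^{q^{(j)}}(x)|\ge j^{-j}|f|_5,\qquad x\in\textstyle\bigcup_{i\ge j}S_i.\label{eq:ind2}
\end{gather}
For $j=J$ these follow from the hypotheses. Once the induction is complete, $p=\sum_jp_j$ satisfies the conclusion, because $\beta_j\to0$.

Assume \eqref{eq:ind1} and \eqref{eq:ind2} for some $j$, and write $q=q^{(j)}$, $S=S_j$ and $\ell=\ell_j$. The letter $\Theta$ denotes various quantities bounded by $j^{Cj}$, with $C$ independent of $a$. Only finitely many occur, so we can fix $a$ so large that each of them is at most $\ell^{-j/4}$. We then take $J$ large. In particular $\|q\|_\infty\le c_0$, and by \eqref{eq:pert} the norms $\|u_g^q\|_{B_r}$ and $|g|_r$ are comparable for $r\ge r_j$. The function $u^q_g$ is harmonic for $r_j<|x|<5$. Hence \eqref{eq:cauchy} gives
\begin{equation}\label{eq:der}
|\partial^\alpha u^q_g(x)|\le\Theta\,|g|_{r_{j+1}}\qquad\text{if }|\alpha|\le15j\text{ and }\operatorname{dist}(x,S)\le\tfrac14(r_{j+1}-r_j).
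\end{equation}

\emph{Step 1: the remainder is a symmetric local form.}
By unique continuation, $|\cdot|_5$ is a Hilbert norm on $V$. Let $e_1,\dots,e_n$ be an orthonormal basis, and put $u_i=u^q_{e_i}$. By \eqref{eq:ind2}, $n\le(j+1)^d$.

Compare $u^q_g$ with the harmonic function that has the same values on $S$. Since $q$ is small, we get $|g|_{r_j}\le C\sup_S|u_g^q|$. By \eqref{eq:ind1} and the Hahn--Banach theorem, there are signed measures $\mu_i$ on $S$, of total variation at most $C\ell^{20j}$, such that
\[
\beta_j(e_i,g)=\int_Su_g^q\,d\mu_i,\qquad g\in H^{1/2}(\partial\Omega).
\]
For $x\in S$, the matrix $M(x)=(\partial^\alpha u_i(x))_{|\alpha|\le j,\,i\le n}$ has smallest singular value at least $j^{-j}$. By \eqref{eq:der}, its left inverse $(M^TM)^{-1}M^T$ has norm at most $\Theta$ in $C^1(S)$. The rows of this inverse define differential operators $A_i$ of order $j$ such that
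\[
A_iu_k=\delta_{ik}\quad\text{on }S.
\]
Fix $x_0\in S$. For $u$ and $v$ smooth near $S$ define
\begin{multline*}
\mathcal B(u,v)=\sum_i\int_S(A_iu)\,v\,d\mu_i\\
-\sum_{i,k}\int_S\Bigl[\tfrac12A_iu(x_0)\,A_kv(x_0)+\int_{x_0}^x(A_kv)\,d(A_iu)\Bigr]u_k(x)\,d\mu_i(x),
\end{multline*}
where the inner integral is taken along a shortest arc of $S$. For $v=u^q_g$ we find
\begin{align*}
\mathcal B(u_l,v)&=\beta_j(e_l,g)-\tfrac12\sum_kA_kv(x_0)\,\beta_j(e_l,e_k),\\
\mathcal B(v,u_l)&=\tfrac12\sum_iA_iv(x_0)\,\beta_j(e_i,e_l).
\end{align*}
In the first line we used that $A_iu_l$ is constant, and in the second that $\int_{x_0}^xd(A_iv)=A_iv(x)-A_iv(x_0)$. The form $\beta_j$ is symmetric on $V\times V$, since DN maps are symmetric. Therefore
\begin{equation}\label{eq:local}
\beta_j(f,g)=\mathcal B(u,v)+\mathcal B(v,u),\qquad u=u^q_f,\quad v=u^q_g,\quad f\in V.
\end{equation}
From now on $u$ and $v$ are as in \eqref{eq:local}, normalized by $|f|_5=|g|_{r_{j+1}}=1$.

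\emph{Step 2: discretization.}
The form $\mathcal B$ is a sum of integrals of $\partial^\alpha u\,\partial^\gamma v$, with $|\alpha|\le j+1$ and $|\gamma|\le j$, against measures on $S$. By the identity
\[
\partial^\alpha u\,\partial^\gamma v=\sum_{\gamma'\le\gamma}(-1)^{|\gamma-\gamma'|}\binom\gamma{\gamma'}\partial^{\gamma'}\bigl(v\,\partial^{\alpha+\gamma-\gamma'}u\bigr),
\]
it can be rewritten as
\[
\mathcal B(u,v)=\sum_{|\alpha|\le2j+1}\ \sum_{|\gamma|\le j}\int_S\partial^\gamma(v\,\partial^\alpha u)\,d\nu_{\alpha\gamma},\qquad\sum_{\alpha,\gamma}\|\nu_{\alpha\gamma}\|\le\Theta\ell^{20j}.
\]
Assign to each $\alpha$ its own translate $\Gamma_\alpha$ of the lattice $\ell\Z^d$. We do this so that distinct points of $\bigcup_\alpha\Gamma_\alpha$ are at distance at least $\ell(2j+3)^{-d}>8\ell^2$.

Put $L=12j$. For $x\in S$, take a cubic block of $(L+1)^d$ points of $\Gamma_\alpha$ around $x$, and differentiate the tensor product Lagrange interpolant on this block. The resulting formula is exact for polynomials of degree at most $L$. By Taylor's theorem, for smooth $\Phi$ and $|\gamma|\le j$,
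\[
\Bigl|\partial^\gamma\Phi(x)-\sum_{z\in\Gamma_\alpha}c_{\gamma,z}(x)\Phi(z)\Bigr|\le\Theta\ell^{L-j}\|\Phi\|_{C^L(B(x,Cj\ell))},\qquad\sum_z|c_{\gamma,z}(x)|\le\Theta\ell^{-j}.
\]
Apply this to $\Phi=v\,\partial^\alpha u+u\,\partial^\alpha v$, use \eqref{eq:der}, and integrate against $\nu_{\alpha\gamma}$. We obtain
\begin{equation}\label{eq:discrete}
\beta_j(f,g)=\sum_{z\in Z}c_z\,(v\,\partial^{\alpha_z}u+u\,\partial^{\alpha_z}v)(z)+O(\ell^{30j}),\qquad|c_z|\le\Theta\ell^{19j}.
\end{equation}
Here $Z$ is a finite set of lattice points within distance $Cj\ell$ of $S$, and $|\alpha_z|\le2j+1$. The data $Z$, $\alpha_z$ and $c_z$ do not depend on $f$ or $g$.

\emph{Step 3: insertion of the devices.}
Put $\rho=\ell^2$. The balls $B(z,4\rho)$, $z\in Z$, are disjoint and lie in the region described in \eqref{eq:der}. Let $p_z$ and $w_z$ be given by Lemma~\ref{lem:device} with $\alpha=\alpha_z$ and $t=\ell^j$. Define $p_j=p'+p''$, where
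\[
p'(x)=\sum_{z\in Z}\rho^{-2}p_z\Bigl(\frac{x-z}\rho\Bigr),\qquad p''(x)=\sum_{z\in Z}c_z\,\rho^{-d-|\alpha_z|}\,w_z\Bigl(\frac{x-z}\rho\Bigr).
\]
Then $\|p'\|_\infty\le\Theta\ell^{j-4}$ and $\|p''\|_\infty\le\Theta\ell^{14j-2d-2}\le\ell^{13j}$. Each derivative costs a factor $L/\rho\le\ell^{-3}$, so \eqref{eq:pj} holds.

Let $P_z$ and $Q_z$ be the Taylor polynomials of degree $L$ of $u$ and $v$ at $z$. They are harmonic. Let $\widetilde P_z$ and $\widetilde Q_z$ be the corresponding solutions for the rescaled potential $\rho^{-2}p_z((\cdot-z)/\rho)$, and put
\[
\hat u=u+\sum_z(\widetilde P_z-P_z),\qquad\hat v=v+\sum_z(\widetilde Q_z-Q_z).
\]
On $B(z,4\rho)$ we have $|\widetilde P_z|\le\Theta$ and $|\hat u-\widetilde P_z|=|u-P_z|\le\Theta\rho^L=\Theta\ell^{24j}$. The residual $F_u=(-\Delta+q+p_j)\hat u$ vanishes outside these balls, and on $B(z,4\rho)$ it equals
\[
F_u=p'(u-P_z)+p''\hat u=p''\widetilde P_z+O(\Theta\ell^{24j}).
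\]
In particular $\|F_u\|_\infty\le\Theta\ell^{13j}$. The same statements hold for $v$. By the two formulas in \eqref{eq:green},
\begin{align*}
\langle(\Lambda_{q+p_j}-\Lambda_q)f,g\rangle&=\int_\Omega F_u\,\hat v\,dx+O\bigl(\|F_u\|_\Omega\|F_v\|_\Omega\bigr)\\
&=\sum_{z\in Z}\int_{B(z,4\rho)}p''\,\widetilde P_z\widetilde Q_z\,dx+O(\Theta\ell^{24j}).
\end{align*}
By \eqref{eq:device} and scaling, the last sum is exactly the sum in \eqref{eq:discrete}. Therefore
\[
|\beta_{j+1}(f,g)|\le\ell^{23j}\le\ell_{j+1}^{\,20(j+1)},
\]
which is \eqref{eq:ind1} for $j+1$.

Finally, $u_f^{q+p_j}-u^q_f$ is harmonic for $r_{j+1}<|x|<5$, and by \eqref{eq:pert} its $L^2$ norm is at most $C\ell^{j/2}$. On the spheres $S_i$ with $i>j$, its derivatives of order at most $j$ are thus bounded by $\Theta\ell^{j/2}\le\frac12j^{-j}$. Since $\frac12j^{-j}\ge(j+1)^{-(j+1)}$, we obtain \eqref{eq:ind2} for $j+1$.
\end{proof}

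\subsection{A random scatterer}
To separate $N$ harmonic functions as in \eqref{eq:jets}, one may need jets of arbitrarily high order. The next lemma reduces this order to almost the least possible value, which is about $N^{1/(d-1)}$. Its last step is the usual net argument for the smallest singular value of a tall random matrix (see \cite{Vershynin} for nets).

\begin{lemma}\label{lem:random}
For every large $N$ there are an integer $J_0$, comparable to $N^{1/(d-1)}\log N$, and a random smooth conductivity $\sigma_1$ with the following properties. The function $\sigma_1-1$ is supported in $\overline B_7\setminus B_6$, and $\|\sigma_1-1\|_{C^k}\le C_ke^{-J_0/4}$ for every $k$. For any $f_1,\dots,f_N\in H^{1/2}(\partial\Omega)$, with probability at least $1-e^{-N}$, we have
\begin{equation}\label{eq:doubling}
\|\nabla u\|_{B_6}\le e^{J_0}\|\nabla u\|_{B_1}
\end{equation}
for every solution of $\Div(\sigma_1\nabla u)=0$ with trace in $V=\operatorname{span}\{1,f_1,\dots,f_N\}$.
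\end{lemma}

\begin{proof}
Let $K$ be the least integer such that $\binom{K+d-2}{d-1}\ge4N$. This binomial coefficient is the dimension of the space of harmonic polynomials of degree at most $K$ that are odd with respect to a given hyperplane. Put $J_0=\lceil C_0K\log K\rceil$, where $C_0$ is a large constant.

Let $\varrho_J=7-1/J$ and $\varrho_J'=(\varrho_{J-1}+\varrho_J)/2$. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $0\le\psi\le1$, and a large constant $A$ depending only on $d$. Consider the cubes of the grid of side $J^{-A}$ that lie in the shell $\varrho_{J-1}<|x|<\varrho'_J$. Let $\psi_1,\dots,\psi_M$ be the rescaled copies of $\psi$ on these cubes, so that $M\le J^C$. Put $\chi_J=\sum_i\xi_i\psi_i$, where $\xi$ is uniformly distributed in the unit ball of $\R^M$, independently for different $J$. Define
\[
\sigma^{(J)}=1+\sum_{j>J}e^{-j/2}\chi_j,\qquad\sigma_1=\sigma^{(J_0)}.
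\]
The claims on the support and on the $C^k$ norms are clear, and $\sigma^{(J)}=1$ in $B_{\varrho_J}$.

Let $G_J$ be the event that $\|\nabla u\|_{B_{\varrho_J}}\le e^J\|\nabla u\|_{B_1}$ for all solutions $u$ for $\sigma^{(J)}$ with trace in $V$. The space $V$ is finite dimensional, $\sigma^{(J)}\to1$ uniformly, and a nonconstant harmonic function is not constant on $B_1$. Hence $G_J$ holds surely for all $J$ beyond a threshold depending on $V$. It is therefore enough to prove that
\begin{equation}\label{eq:prob}
\mathbb P(G_J\setminus G_{J-1})\le e^{-JN/8},\qquad J>J_0.
\end{equation}

Fix the functions $\chi_j$, $j>J$, so that $G_J$ holds. Write $t=e^{-J/2}$, $\chi=\chi_J$ and $B'=B_{\varrho'_J}$. Let $u$ and $u'$ be the solutions for $\sigma^{(J)}$ and $\sigma^{(J-1)}$ with the same trace in $V$. If $\nabla u=0$ in $B'$, then $u'=u$ and there is nothing to prove. So we assume that $\|\nabla u\|_{B'}=1$. Let $w_\xi\in H_0^1(\Omega)$ solve $\Delta w_\xi=-\Div(\chi\nabla u)$. Since $\|\sigma^{(J-1)}-1\|_\infty\le Ct$, energy estimates give
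\begin{equation}\label{eq:born}
\|\nabla w_\xi\|_\Omega\le|\xi|,\qquad\|\nabla(u'-u-tw_\xi)\|_\Omega\le Ct^2.
\end{equation}
We claim that there is a subspace $X\subseteq\R^M$ of dimension $4N$, depending on $u$, such that
\begin{equation}\label{eq:claim}
\|\nabla w_\xi\|_{B_1}\ge J^{-CK}|\xi|,\qquad\xi\in X.
\end{equation}

Expand $\nabla u$ into homogeneous harmonic polynomials. By $G_J$, the term of degree $k$ has norm at most $\min(1,e^{J-ck/J^2})$ in $L^2(B')$. Its norm in $C^1(\overline{B'})$ is larger by at most a fixed power of $k+2$. Thus $\|\nabla u\|_{C^1(\overline{B'})}\le J^{C}$, with $C$ depending only on $d$. Moreover, $|\nabla u|$ is subharmonic, so it is at least $c$ at some point of $\partial B'$.

If $A$ is large enough, we can therefore find a cube $I$ of side $\delta=J^{3-A}$, inside the shell, whose centre $z$ satisfies
\[
|\nabla u(z)|\ge c,\qquad|\nabla u-\nabla u(z)|\le J^{-3}\text{ on }I.
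\]
We orient $I$ so that one side is parallel to $\omega=\nabla u(z)/|\nabla u(z)|$.

Let $P$ be a harmonic polynomial of degree at most $K$, odd with respect to the hyperplane $z+\omega^\perp$. Let $TP\in\R^M$ have entries $\int\psi_i\nabla u\cdot\nabla P\,dx$ when $\operatorname{supp}\psi_i\subseteq I$, and $0$ otherwise. Normalize $P$ by $\sup_I|\partial_\omega P|=1$. Then $\sup_I|P|\le\delta$, because $P$ is odd. The polynomial inequalities of Markov and Chebyshev give
\[
\sup_I|\nabla P|\le CK^2,\qquad\sup_I|\nabla\partial_\omega P|\le CK^2/\delta,\qquad\|P\|_{C^1(\overline B(z,1))}\le J^{CK}.
\]
Since $K\le J$, it follows that $|\nabla u\cdot\nabla P|\ge c$ on some ball of radius $c\delta J^{-2}$ inside $I$. This ball contains a grid cube, and so $|TP|\ge J^{-C}$. In particular, the linear map $T$ is injective.

For $\xi=TP$, the function $w_\xi$ is harmonic outside $I$. We apply Green's formula in $B(z,1)$, where we may subtract a constant from $w_\xi$, and obtain
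\[
|\xi|^2=\int\chi\,\nabla u\cdot\nabla P\,dx=\int_{B(z,1)}P\,\Delta w_\xi\,dx\le J^{CK}\sup_{\partial B(z,1)}|\nabla w_\xi|.
\]
Hence the last supremum is at least $J^{-CK}|\xi|$. Now apply \eqref{eq:small} to $\nabla w_\xi$, with $U=B_{10}\setminus\overline B(z,\frac12)$, $B=B_1$ and $E=\partial B(z,1)$. The constants are uniform for $6\le|z|\le7$. In view of \eqref{eq:born}, this proves \eqref{eq:claim} on the range of $T$, whose dimension is at least $4N$.

Put $\varepsilon=t^{3/2}$. By \eqref{eq:claim}, the set of $\xi$ such that $\|\nabla(u+tw_\xi)\|_{B_1}\le4\varepsilon$ meets each translate of $X$ in a set of diameter at most $8J^{CK}t^{1/2}$. The ratio between the volumes of the unit balls of $\R^{M-4N}$ and $\R^M$ is at most $M^{2N}$. By Fubini's theorem, this set has probability at most $(J^{CK}t^{1/2})^{4N}$.

The functions $\nabla u|_{B'}$ form a space of dimension at most $N$, so its unit sphere has an $\varepsilon$-net with at most $(3/\varepsilon)^N$ points. Hence $\|\nabla(u+tw_\xi)\|_{B_1}>4\varepsilon$ at every point of the net, except on an event of probability at most
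\[
(3t^{-3/2})^N(J^{CK}t^{1/2})^{4N}\le(J^{CK}e^{-J/4})^N\le e^{-JN/8}.
\]
The last inequality holds for all $J>J_0$ if $C_0$ is large. The linear map $\nabla u|_{B'}\mapsto\nabla(u+tw_\xi)|_{B_1}$ has norm at most $2$. Outside the exceptional event, \eqref{eq:born} thus gives
\[
\|\nabla u'\|_{B_1}\ge2\varepsilon-Ct^2\ge e^{-3J/4},\qquad\|\nabla u'\|_{B_{\varrho_{J-1}}}\le2,
\]
for every normalized $u$. This implies $G_{J-1}$, and \eqref{eq:prob} is proved.
\end{proof}

\subsection{The lower bounds}
The next result sharpens the lower bound of Theorem~\ref{theo:main}. It is enough to consider large $N$, since $\inf_\f\sup_q\E(q,\f)$ does not increase with $N$.

\begin{theorem}\label{theo:main2}
For every large $N$ there is a random potential $q_1\in\Q\cap C_c^\infty(B_8)$, with $\|q_1\|_{H^s}\le\exp(-N^{1/(d-1)})$, such that the following is true. For any $f_1,\dots,f_N\in H^{1/2}(\partial\Omega)$, with probability at least $1-e^{-N}$ there is $q_2\in\Q\cap C_c^\infty(B_8)$ such that
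\[
\Lambda_{q_1}f_l=\Lambda_{q_2}f_l\quad(l=1,\dots,N),\qquad\Lambda_{q_1}1=\Lambda_{q_2}1=0,
\]
and
\[
\|q_1-q_2\|_\Omega\ge c\bigl(N^{\frac1{d-1}}\log^2N\bigr)^{-s}.
\]
\end{theorem}

\begin{proof}
Take $\sigma_1$, $J_0$ and $V$ from Lemma~\ref{lem:random}, and put $q_1=\Delta\sqrt{\sigma_1}/\sqrt{\sigma_1}$. By the Liouville transformation, $\Lambda_{q_1}=\Lambda_{\sigma_1}$, and the solutions of the two equations with the same trace coincide in $B_6$. In particular $\Lambda_{q_1}1=0$. The bound on $q_1$ follows from that on $\sigma_1-1$. Suppose that \eqref{eq:doubling} holds.

Let $f\in V$ and $u=u^{q_1}_f$, with $\|u\|_{B_5}=1$. The inequalities of Poincar\'e and Caccioppoli, together with \eqref{eq:doubling}, give $\|u\|_{B_2}\ge ce^{-J_0}$. By \eqref{eq:cauchy}, there is a fixed $r>0$ such that, for every $x\in\overline B_3$ and every $J$, the Taylor polynomial of degree $J$ at $x$ approximates $u$ on $B(x,r)$ with error at most $C2^{-J}$. By \eqref{eq:small}, $\sup_{B(x,r)}|u|\ge e^{-CJ_0}$. Taking for $J$ a large fixed multiple of $J_0$, we conclude that
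\begin{equation}\label{eq:jets1}
\max_{|\alpha|\le J}|\partial^\alpha u_f^{q_1}(x)|\ge e^{-J}\|u_f^{q_1}\|_{B_5},\qquad f\in V,\quad x\in\overline B_3.
\end{equation}

Let $L=\lceil(b+3)J\log J\rceil$, which is comparable to $N^{1/(d-1)}\log^2N$. Take $p_*$ from Lemma~\ref{lem:hidden} and put $q_0=q_1+p_*$. For large $N$ we have $\|q_0\|_\infty\le c_0/2$. By \eqref{eq:pert}, $\|u_f^{q_1}\|_{B_5}$ is comparable to $|f|_5=\|u^{q_0}_f\|_{B_5}$.

Let $P$ be the Taylor polynomial of degree $L$ of $u=u^{q_1}_f$ at the origin, and put $\hat u=u+\widetilde P-P$. Then
\[
(-\Delta+q_0)\hat u=p_*(u-P),\qquad\|u-P\|_{B_1}\le5^{-L}\|u\|_{B_5}.
\]
By \eqref{eq:green}, the symmetric form $\beta(f,g)=\langle(\Lambda_{q_1}-\Lambda_{q_0})f,g\rangle$ satisfies
\[
|\beta(f,g)|\le C5^{-L}|f|_5\,|g|_1,\qquad\text{and also}\qquad\|u^{q_0}_f-u_f^{q_1}\|_{B_5\setminus B_1}\le C5^{-L}|f|_5.
\]
The first estimate gives \eqref{eq:beta}. The second, with \eqref{eq:cauchy} and \eqref{eq:jets1}, gives \eqref{eq:jets}.

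Let $p$ be given by Proposition~\ref{prop:exact}, and put $q_2=q_1+p_*+p$. Then $\Lambda_{q_2}=\Lambda_{q_1}$ on $V$, and $q_2\in\Q$ for large $N$. Since $p_*$ and $p$ have disjoint supports, $\|q_2-q_1\|_\Omega\ge\|p_*\|_{B_1}\ge cL^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:range}]
Take $q_0=0$, $V=\Hh_K$ and $J=K$ in Proposition~\ref{prop:exact}. Condition \eqref{eq:jets} follows from Taylor's formula. Let $\Pi f\in\Hh_K$ be the trace of the Taylor polynomial of degree $K$ of $u^0_f$ at the origin. Then $\Pi$ is a projection onto $\Hh_K$, and $\|\Pi f\|_{H^{1/2}}\le C^K|f|_2$. So the form $\beta(\Pi f,\Pi g)$ satisfies \eqref{eq:beta} if the constant in the statement is large enough.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:cond}]
Suppose that $q\in C_c^\infty(B_8)$ is small in $H^{s-2}$ and that $\Lambda_q1=0$. The function $\phi=u^q_1$ equals $1$ outside $B_8$, by unique continuation. From $\Delta(\phi-1)=q\phi$ we get $\|\phi-1\|_{H^s}\le C\|q\|_{H^{s-2}}$. Hence $\sigma=\phi^2$ belongs to $\Sg$, and $\Lambda_\sigma=\Lambda_q$.

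Apply this to the potentials of Theorem~\ref{theo:main2}, used with $s-2$ in place of $s$ and with a small value of $R$. We obtain $\sigma_1,\sigma_2\in\Sg$ with the same $N$ responses. Both are bounded in $C^2$ and in $H^s$, so interpolation gives
\[
c\bigl(N^{\frac1{d-1}}\log^2N\bigr)^{-(s-2)}\le\|q_1-q_2\|_\Omega\le C\|\sigma_1-\sigma_2\|_{H^2}\le C\|\sigma_1-\sigma_2\|_\Omega^{(s-2)/s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
In the proof of Theorem~\ref{theo:range}, take $\beta$ with $\beta(1,\cdot)=0$. Proposition~\ref{prop:exact} prescribes the whole response to $1$, and so $\Lambda_q1=0$. By the previous proof, $\Lambda_q=\Lambda_\sigma$ for some $\sigma\in\Sg$ when $K$ is large. Thus the restrictions to $\Hh_K$ of the forms $\Lambda_\sigma-\Lambda_0$, $\sigma\in\Sg$, contain a ball of radius $K^{-CK}$ in a space of dimension at least $cK^{2d-2}$. Choose the largest $K$ with $K^{-CK}\ge\sqrt\varepsilon$. A comparison of volumes gives $\log\mathcal N_\varepsilon\ge cK^{2d-2}\log(1/\varepsilon)$, and $K\ge c\log(1/\varepsilon)/\log\log(1/\varepsilon)$.
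\end{proof}

\section{Reconstruction}\label{sec:rec}
We now show that, for suitable inputs, any element of $\Q$ that fits the data is an accurate reconstruction. We use the complex geometrical optics solutions of Sylvester and Uhlmann \cite{SU}. Fix a ball $B\supseteq\overline\Omega$. For $q\in\Q$ and $\zeta\in\C^d$ with $\zeta\cdot\zeta=0$ and $|\zeta|\ge C$, the Schr\"odinger equation has a solution
\begin{equation}\label{eq:cgo}
e^{\zeta\cdot x}(1+r(x)),\qquad\|r\|_{H^s(B)}\le C/|\zeta|.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{theo:main} and Corollary~\ref{cor:cond}]
We may assume that $N$ is large. Put $K=N^{1/(d-1)}$, and define $T\colon H^{1/2}(\partial\Omega)\to L^2(\overline D)$ by $Tf=u^0_f|_{\overline D}$. Cover $\overline D$ by finitely many balls whose doubles lie in $\Omega$, and use Taylor polynomials of degree $k$ on each. This approximates $T$, with error $C2^{-k}$, by an operator of rank $Ck^{d-1}$. Thus, if $f_1,\dots,f_N$ are the first right singular vectors of $T$, the norm of $T$ on their orthogonal complement is at most $Ce^{-cK}$.

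Let $q_1,q_2\in\Q$ have the same responses to these inputs, and put $p=q_1-q_2$. The spectral condition in the definition of $\Q$ gives $\|u_f^{q_i}\|_{\overline D}\le C\|Tf\|$. By Alessandrini's identity,
\[
|\langle(\Lambda_{q_1}-\Lambda_{q_2})f,g\rangle|\le C\|Tf\|\,\|Tg\|,\qquad\text{whence}\qquad\|\Lambda_{q_1}-\Lambda_{q_2}\|\le Ce^{-cK}.
\]

For $\xi\in\R^d$ with $|\xi|\le\tau$, choose null vectors $\zeta_1,\zeta_2$ of length $\sqrt2\,\tau$ such that $\zeta_1+\zeta_2=-i\xi$. Insert the solutions \eqref{eq:cgo} in Alessandrini's identity. Since $H^s$ is an algebra, the remainder $r_1+r_2+r_1r_2$ has norm at most $C/\tau$ in $H^s(B)$. By duality between $H^s$ and $H^{-s}$,
\[
|\hat p(\xi)|^2\le Ce^{C\tau-cK}+C\tau^{-2}\int_{\R^d}|\hat p(\eta)|^2\langle\eta-\xi\rangle^{-2s}\,d\eta.
\]
Take $0\le m<s-d/2$. Multiply by $\langle\xi\rangle^{-2m}$, integrate over $|\xi|\le\tau$, and use the inequality $\langle\xi\rangle^{-1}\le2\langle\eta\rangle^{-1}\langle\eta-\xi\rangle$. For $|\xi|>\tau$ use the bound $\|p\|_{H^s}\le2R$. We find
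\[
\|p\|_{H^{-m}}^2\le Ce^{C\tau-cK}+C\tau^{-2}\|p\|_{H^{-m}}^2+C\tau^{-2s-2m}.
\]
Choosing for $\tau$ a small multiple of $K$, we obtain
\begin{equation}\label{eq:upper}
\|q_1-q_2\|_{H^{-m}}\le CK^{-s-m}.
\end{equation}
The case $m=0$ completes the proof of Theorem~\ref{theo:main}.

Now let $\sigma_1,\sigma_2\in\Sg$ have the same responses, and put $\phi_i=\sqrt{\sigma_i}$ and $q_i=\Delta\phi_i/\phi_i$. These potentials belong to a class $\Q$ with smoothness $s-2$ and suitable $R$ and $\kappa$, and $\Lambda_{q_i}=\Lambda_{\sigma_i}$. So \eqref{eq:upper} with $m=2$ gives $\|q_1-q_2\|_{H^{-2}}\le CK^{-s}$. The function $z=\phi_1-\phi_2$ is supported in $\overline D$ and solves $(-\Delta+q_1)z=(q_2-q_1)\phi_2$. Let $y\in H_0^1(\Omega)$ solve $(-\Delta+q_1)y=z$. By interior $H^2$ regularity,
\[
\|z\|_\Omega^2=\int_\Omega(q_2-q_1)\phi_2\,y\,dx\le C\|q_1-q_2\|_{H^{-2}}\|z\|_\Omega.
\]
Hence $\|\sigma_1-\sigma_2\|_\Omega\le CK^{-s}$.
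\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dep}]
Fix $q\in\Q$ and put $n=\lfloor N/2\rfloor$. Choose pairwise nonproportional null vectors $\omega_1,\dots,\omega_n\in\C^d$ of length $1$. Let $\f_\tau$ consist of the real and imaginary parts of the traces of the solutions \eqref{eq:cgo} for $q$, with $\zeta=\tau\omega_l$. We show that $\limsup_{\tau\to\infty}\E(q,\f_\tau)\le Cn^{-s}$.

Let $q_\tau\in\Q$ have the same responses to $\f_\tau$ as $q$. By compactness, it is enough to bound any $L^2$ limit $p$ of $q-q_\tau$ along a sequence $\tau\to\infty$. Fix $l$ and $\xi\in\C^d$ with $\xi\cdot\omega_l=0$. For large $\tau$, the vector
\[
\zeta'=-\tau\omega_l+\xi+\frac{\xi\cdot\xi}{2(\tau-\xi\cdot\overline\omega_l)}\,\overline\omega_l
\]
is null. Test Alessandrini's identity with the solution \eqref{eq:cgo} for $q_\tau$ and $\zeta'$, and let $\tau\to\infty$. We get $\int p(x)e^{\xi\cdot x}dx=0$.

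This entire function of $\xi$ thus vanishes on $n$ distinct hyperplanes through the origin. Each homogeneous term of its Taylor series is then divisible by $n$ nonproportional linear forms. So all the moments of $p$ of order less than $n$ vanish, and $|\hat p(\xi)|\le C(C|\xi|/n)^n$ for $\xi\in\R^d$. We use this bound for $|\xi|\le cn$, and $\|p\|_{H^s}\le2R$ for $|\xi|>cn$. The result is $\|p\|_\Omega\le Cn^{-s}$.
\end{proof}

\section{Examples of inputs}\label{sec:examples}

\subsection{Harmonic polynomials}
Let $\Omega$ and $D$ be concentric balls. For a rotation invariant norm on $H^{1/2}(\partial\Omega)$, the singular vectors used in Section~\ref{sec:rec} are the spherical harmonics. If $\f$ is a basis of $\Hh_K$, then $N$ is comparable to $K^{d-1}$, and the potential of Lemma~\ref{lem:hidden} with $L=K$ has the same responses as $q=0$. The worst-case error of these inputs is therefore comparable to $N^{-s/(d-1)}$, with no logarithm. By Theorem~\ref{theo:main}, no other design improves on this by more than a logarithmic factor.

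\subsection{Complex exponentials}
For $q=0$, the inputs in the proof of Theorem~\ref{theo:dep} are the explicit functions $e^{\tau\omega_l\cdot x}$, and they give $\E(0,\f)\le CN^{-s}$. With the remainders $r$ set to zero, that proof gives the same bound for every $p\in\Q-\Q$ in the kernel of the linearized measurements. Yet Theorem~\ref{theo:main2} provides a potential $q_1$, exponentially close to $0$, for which the same inputs leave an uncertainty of order at least $N^{-s/(d-1)}(\log N)^{-2s}$. So the linearized problem does not predict the resolution of a design, even for very small potentials.

\subsection{Random inputs}\label{sec:random}
The law of $q_1$ in Theorem~\ref{theo:main2} does not depend on the inputs. Let $\f$ be drawn from any Borel probability measure on $H^{1/2}(\partial\Omega)^N$, with $N$ large. Applying Fubini's theorem to the event \eqref{eq:doubling}, we find a deterministic smooth potential $q\in\Q$ such that
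\[
\E(q,\f)\ge c\,N^{-\frac s{d-1}}(\log N)^{-2s}
\]
with probability at least $1-e^{-N}$. This applies in particular to Gaussian inputs, a single one of which suffices under a finite dimensional prior \cite{ASS,Harrach26}.

\end{document}
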